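\documentclass[aps,onecolumn,amsmath,amssymb,nofootinbib,secnumarabic]{revtex4}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Many-body quantum stability and self-binding of trapless logarithmic Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trapless Bose liquid with logarithmic interaction is studied as a system of $N$ quantum particles, without a mean-field or Gaussian ansatz. The density in the logarithm is averaged over a small radius $\eps$, and the spatial dimension $D$ is arbitrary. For $N\eps^D\to\infty$ and $\eps\to0$, it is proved that every state of low mean energy, pure or mixed, remains condensed into a Gaussian droplet for all times, with constants that do not depend on $D$. In the low-energy spectral subspace, the probability of spreading, collapse or fission is exponentially small in $N$, uniformly in time. For $\eps=N^{-\beta}$ with $0<\beta<1/D$, the droplet is a true bound state, and its lowest break-up threshold is computed up to a vanishing error. This threshold grows as $\ln(N\eps^D)$, whereas it stays bounded for polynomial interactions that are repulsive at high density. The exponent $1/D$ is shown to be sharp.
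\end{abstract}

\maketitle

\section{Introduction}

Whether a Bose-Einstein condensate can hold itself together without a trap is a basic question in the theory of quantum liquids. The answer depends on how the interaction behaves at low density. A polynomial nonlinearity switches off as the condensate dilutes. The logarithmic one, introduced by Rosen and by Bialynicki-Birula and Mycielski \cite{ros,bbm} and applied to Bose liquids in Ref.~\cite{az}, does not. It supports a Gaussian droplet, known as the Gausson.

Zloshchastiev \cite{zlo} argued that this droplet is stable in any dimension, even against quantum fluctuations and macroscopic tunneling, while trapless polynomial condensates are in general at best metastable. That argument uses the Vakhitov-Kolokolov criterion and a Gaussian trial function, whose width is treated as a single quantum coordinate in the manner of Ref.~\cite{stoof}.

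For the classical wave equation, more is known. The Gausson is orbitally stable \cite{caz,cl,ard}, and its Gaussian pulsations have been analyzed in detail \cite{fer}. The underlying logarithmic Sobolev inequality is stable with a dimension-free constant \cite{deffl}, whose best value is the subject of recent work \cite{ds}. These results concern a single classical field, so they cannot decide whether the condensate is depleted, evaporates or tunnels. Many-body condensation theorems for trapless systems exist for pair potentials in the mean-field regime \cite{lnr,bs}. They do not cover the logarithm, which couples any number of particles and is singular at zero density.

In this paper, we prove the quantum stability of the logarithmic droplet with all $N$ particles quantized. The results for the Hamiltonian (\ref{H}) are as follows.
\begin{itemize}
\item[(i)] A state of low mean energy stays condensed into a Gausson forever, with dimension-free error bounds, Eqs.~(\ref{res1}) and (\ref{res2}).
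\item[(ii)] No state can delocalize while its energy per particle stays below that of an isolated particle, which diverges with $N$, Eq.~(\ref{res3}).
\item[(iii)] Macroscopic tunneling has an exponentially small probability, uniformly in time and in all collective channels at once, Eq.~(\ref{res4}).
\item[(iv)] The droplet is a bound state, and its lowest break-up threshold is given by Eq.~(\ref{res5}).
\end{itemize}

Several ideas are borrowed. The entropy of a smeared empirical density comes from particle models of diffusion \cite{oel,ccp}. Bounding an attractive Hamiltonian by one-particle operators goes back to Refs.~\cite{ll,ly}. The link between Sobolev-type inequalities and lowest eigenvalues, including its stable form, is found in Refs.~\cite{fed,cfl}. We also use exponential weights \cite{agm,dav} and Pickl's counting method \cite{pickl}.

The paper is arranged as follows. Section~\ref{s:not} explains which notion of stability is meant. Section~\ref{s:bas} introduces the model and the basic inequalities, and Sec.~\ref{s:stab} contains the stability analysis. In Sec.~\ref{s:dyn}, we check that the collective motion of the model obeys the logarithmic wave equation. Few-body interactions are discussed in Sec.~\ref{s:poly}, and conclusions are drawn in Sec.~\ref{s:con}.

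\section{Classical and quantum stability of a droplet}\label{s:not}

Orbital stability means that a classical field which starts near a soliton stays near its translates and phase rotations. This does not exclude a quantum decay, since a local minimum of the classical energy may be left by tunneling. Quantizing the width accounts for one such channel. It omits fission, evaporation of single particles, and loss of coherence at an unchanged density profile.

We therefore work with the exact evolution $e^{-itH_N}$ of $N$ bosons and look for bounds that hold for all $t\in\mathbb{R}$. Such bounds must leave the position of the droplet free, because its center of mass spreads like any free particle. Accordingly, a state will be called condensed if its $k$-particle reduced density matrices $\gamma^{(k)}$, normalized to unit trace, are close to mixtures of states in which all $k$ particles occupy the \emph{same} translated Gausson.

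\section{Many-body logarithmic BEC: Basics}\label{s:bas}

\subsection{The model}

In units where $\hbar$, the particle mass and the logarithmic coupling equal one, the logarithmic Schr\"odinger equation (LogSE) in $\mathbb{R}^D$, $D\geq1$, reads
\begin{equation}\label{logse}
i\partial_t\varphi+\tfrac12\Delta\varphi+\ln(|\varphi|^2)\,\varphi=0 .
\end{equation}
Rescaling $\varphi$ only changes a time-dependent phase, so we set $\|\varphi\|=1$, where $\|\cdot\|$ is the $L^2$ norm. Denote
\[
T(u)=\tfrac12\|\nabla u\|^2,\qquad
G_y(x)=(2/\pi)^{D/4}e^{-|x-y|^2},\qquad G=G_0,\qquad
N_c=(\pi e^2/2)^{D/2},\qquad e_*=\ln N_c .
\]
Here $G_y$ is the Gausson, and $N_c$ is the critical reduced particle number of Ref.~\cite{zlo}. One has $T(G)=D/2$ and $-\int G^2\ln G^2=e_*-D/2$.

We shall use Corollary 1.2 of Ref.~\cite{deffl}. Rewritten for the Lebesgue measure and rescaled, it gives a constant $c_0>0$, independent of $D$, such that
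\begin{equation}\label{LS}
T(v)-\int v^2\ln v^2\geq e_*+c_0\min_y\|v-G_y\|^2
\end{equation}
for every compactly supported $v\in H^1(\mathbb{R}^D)$ with $v\geq0$ and $\|v\|=1$.

The logarithm of the density of point particles is undefined, so a short-distance cutoff is needed. Let $0<\eps\leq1$, let $B_\eps$ be the ball of radius $\eps$ about the origin, and let $K=\mathbf{1}_{B_\eps}/|B_\eps|$. For a configuration $X=(x_1,\dots,x_N)$, define
\begin{equation}\label{H}
H_N=-\frac12\sum_{j=1}^N\Delta_j-N\int\rho_X\ln\rho_X\,dx,
\qquad
\rho_X(x)=\frac1N\sum_{j=1}^NK(x-x_j).
\end{equation}
Up to an $N$-dependent constant, this is the field energy of Ref.~\cite{zlo} with $|\Psi|^2$ replaced by the density averaged over the ball. The interaction is bounded and translation invariant, and $H_N$ is self-adjoint on $H^2(\mathbb{R}^{DN})$. States are taken to be symmetric, and $E_N$ denotes the bottom of the spectrum.

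The small parameters of the model are $\eps$ and
\begin{equation}
\eta=\frac1{N|B_\eps|},\qquad \bar\eta=N_c\,\eta .
\end{equation}
Each particle adds $\eta$ to $\rho_X$ inside its ball. An isolated particle at rest therefore has the energy $\ell=\ln(1/\eta)$. Since $|B_\eps|\leq2^D\leq N_c$, we have $1/N\leq\bar\eta$.

Positive constants $c,C$ may change from line to line. Until the end of Sec.~\ref{s:tun}, they are absolute numbers, independent of $D$, $N$, $\eps$, time and the state.

\subsection{One-particle inequalities}

For a bounded density $n\geq0$ with $0<\int n\leq1$, define its distance from the Gaussons and its coarse-grained peak value,
\[
\dd(n)=\min_y\|\sqrt n-G_y\|,\qquad \cP(n)=\sup_y\int G_y^2\,n\leq1 .
\]
Let $y(n)$ be a measurable choice of the minimizing center, and let $q_y=1-|G_y\rangle\langle G_y|$. For $\kappa>0$, consider the operator $h=-\frac12\Delta-\ln(n+\kappa)$. We will show that
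\begin{align}
h&\geq-\ln[\cP(n)+\kappa],\label{A}\\
h&\geq e_*-C\sqrt{N_c\kappa}+c\,[\dd(n)^2+q_{y(n)}]
\qquad\text{if } N_c\kappa\leq e^{-2}.\label{B}
\end{align}
It suffices to test these on compactly supported normalized functions $u$. To begin with, let $u\geq0$.

Equation (\ref{LS}) and Jensen's inequality give $T(w)-\int w^2\ln f\geq\|w\|^2(e_*-\ln\int f)$ for compactly supported $w\geq0$ and integrable $f>0$. Take $w=G_yu$ and $f=(n+\kappa)G_y^2$, and integrate over $y$. Since $\int T(G_yu)\,dy=T(u)+D/2$, the left side becomes $\av{u,hu}+e_*$. The right side is at least $e_*-\ln[\cP(n)+\kappa]$. This proves Eq.~(\ref{A}), because passing from $u$ to $|u|$ does not increase $T$.

For Eq.~(\ref{B}), the difficulty is that $n+\kappa$ is not integrable. We separate the dilute part of $u$ by setting
\[
v=(u-\sqrt\kappa)_+,\qquad p=\|v\|^2,\qquad \tilde n=n+\kappa\mathbf{1}_{\{v>0\}} .
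\]
Then $0\leq u^2-v^2\leq2\sqrt\kappa\,u$. Moreover, $e^2N_c\kappa\leq1$ implies
\[
\ln(n+\kappa)+e_*+2\leq\ln(1+e^2N_cn)\leq e\sqrt{N_cn}.
\]
Hence, by the Cauchy-Schwarz inequality,
\begin{equation}\label{dil}
-\int(u^2-v^2)\ln(n+\kappa)\geq(e_*+2)(1-p)-2e\sqrt{N_c\kappa}.
\end{equation}
Where $v>0$ one has $u^2-v^2\geq\kappa$, so that $\int(\tilde n-n)\leq1-p$. For $p>0$, put $\hat v=v/\sqrt p$. The elementary inequality $a\ln(a/b)-a+b\geq(\sqrt a-\sqrt b)^2$ yields
\[
\int\hat v^2\ln(\hat v^2/\tilde n)\geq\|\hat v-\sqrt{\tilde n}\|^2-(1-p).
\]
We add this, multiplied by $p$, to Eq.~(\ref{dil}), use $T(u)\geq pT(\hat v)$, and apply Eq.~(\ref{LS}) to $\hat v$. For some center $z$, the result is
\[
\av{u,hu}-e_*+2e\sqrt{N_c\kappa}\geq R\equiv
1-p+p\left[c_0\|\hat v-G_z\|^2+\|\hat v-\sqrt{\tilde n}\|^2\right].
\]
For $p=0$, the same holds with $R=1$ and any $z$.

Now $\|u-\hat v\|^2\leq2(1-p)$ and $\|\sqrt{\tilde n}-\sqrt n\|^2\leq1-p$. Therefore
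\[
\|u-G_z\|^2+\|\sqrt n-G_z\|^2\leq CR,
\]
by the triangle inequality if $p\geq1/2$ and trivially otherwise. Since $\|G_{y(n)}-G_z\|\leq2\|\sqrt n-G_z\|$, we obtain $\dd(n)^2+\|q_{y(n)}u\|^2\leq CR$. This is Eq.~(\ref{B}) for $u\geq0$. For real $u=u_+-u_-$, the quadratic form of $h$ and the squared norm are additive, while $\|q_yu\|^2\leq2\|q_yu_+\|^2+2\|q_yu_-\|^2$. A complex $u$ is split into real and imaginary parts. This completes the proof.

\subsection{Reduction of the many-body Hamiltonian}

Equation (\ref{H}) can be written as
\[
H_N=\sum_j\left[-\tfrac12\Delta_j-(K*\ln\rho_X)(x_j)\right].
\]
Fix $1\leq k<N$, let $Z=(x_{k+1},\dots,x_N)$, and let $\rho_Z$ be the contribution of these particles to $\rho_X$. Because $\rho_X\leq\rho_Z+k\eta$, the term $j=1$ is bounded below by
\[
h_Z=-\tfrac12\Delta_1-\left[K*\ln(\rho_Z+k\eta)\right](x_1).
\]
For fixed $Z$, this is a one-particle operator. The convolution can be removed in two ways:
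\begin{align}
h_Z&\geq-\tfrac12\Delta-\ln(K*\rho_Z+k\eta),\label{red1}\\
\av{u,h_Zu}&\geq\av{s,[-\tfrac12\Delta-\ln(\rho_Z+k\eta)]s},\qquad s=\sqrt{K*|u|^2}.\label{red2}
\end{align}
The first is Jensen's inequality. The second follows from $\|s\|=\|u\|$ and $|\nabla s|^2\leq K*|\nabla u|^2$.

Take $k=1$ in Eq.~(\ref{red2}) and apply Eqs.~(\ref{A}) and (\ref{B}). We have $\cP(\rho_Z)\leq\cP(\rho_X)$ and $\dd(\rho_X)\leq\dd(\rho_Z)+N^{-1/2}$. Treating every particle in the same way and summing, we arrive at
\begin{align}
H_N&\geq-N\ln[\cP(\rho_X)+\eta],\label{U1}\\
H_N&\geq N\left[e_*-C\sqrt{\bar\eta}+c\,\dd(\rho_X)^2\right]\qquad\text{if }\bar\eta\leq e^{-2}.\label{U2}
\end{align}
These operator inequalities do not require Bose symmetry. Their right-hand sides play the role of the effective potential $U(\xi)$ of Ref.~\cite{zlo}, but they are rigorous lower bounds and involve all $DN$ coordinates.

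\section{Many-body logarithmic BEC: Stability}\label{s:stab}

In this section we assume $\bar\eta\leq e^{-2}$. The average in the state at time $t$ is denoted by $\av{\cdot}_t$.

\subsection{Fluctuations of density and energy}\label{s:fl}

In the product state $G^{\otimes N}$, the mean of $\rho_X$ is $K*G^2$. By convexity, the interaction energy per particle is at most the entropy of $K*G^2$. This density has the variance $1/4+\eps^2/(D+2)$ per coordinate. As Gaussians maximize the entropy at a given variance, its entropy exceeds that of $G^2$ by at most $2\eps^2$. Together with Eq.~(\ref{U2}), this gives
\begin{equation}\label{gs}
e_*-C\sqrt{\bar\eta}\leq E_N/N\leq e_*+2\eps^2 .
\end{equation}

Consider now any state, pure or mixed, with
\[
\av{H_N}\leq N(e_*+\delta),\qquad\delta\geq0 .
\]
Energy conservation and Eq.~(\ref{U2}) control its density profile:
\begin{equation}\label{res1}
\sup_{t\in\mathbb{R}}\av{\dd(\rho_X)^2}_t\leq C(\delta+\sqrt{\bar\eta}).
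\end{equation}

To control its coherence as well, let $k\bar\eta\leq e^{-2}$ and $y(Z)=y(K*\rho_Z)$. Let $q_i$ be the projector $q_{y(Z)}$ acting on $x_i$, $i\leq k$. Bose symmetry and Eqs.~(\ref{red1}) and (\ref{B}) give $\av{q_i}_t\leq C(\delta+\sqrt{k\bar\eta})$. The $q_i$ commute, so the projector $\Pi=\prod_{i\leq k}(1-q_i)$ satisfies
\[
\vartheta\equiv\av{1-\Pi}_t\leq Ck(\delta+\sqrt{k\bar\eta}).
\]
For a pure state $\Psi$, the vector $\Pi\Psi$ has the form $f(Z)\,G_{y(Z)}^{\otimes k}$. Its reduced density matrix is a mixture of the projectors $(|G_y\rangle\langle G_y|)^{\otimes k}$ of total weight $1-\vartheta$, and lies within the trace distance $2\sqrt\vartheta$ of $\gamma^{(k)}$. Restoring the weight to one costs at most $\vartheta$. Mixed states follow by averaging, since the square root is concave.

Thus, for every $t\in\mathbb{R}$ and $1\leq k<N$, there is a probability measure $\pi_{t,k}$ on $\mathbb{R}^D$ such that
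\begin{equation}\label{res2}
\mathrm{Tr}\left|\gamma_t^{(k)}-\int\left(|G_y\rangle\langle G_y|\right)^{\otimes k}d\pi_{t,k}(y)\right|
\leq C\left[k\left(\delta+\sqrt{k\bar\eta}\right)\right]^{1/2}.
\end{equation}
For $k\bar\eta>e^{-2}$, this is trivially true. Only the mean energy enters Eqs.~(\ref{res1}) and (\ref{res2}), so arbitrary energy fluctuations are allowed.

Localization persists far from the ground state too. By Eq.~(\ref{U1}) and Jensen's inequality, every state of finite mean energy obeys
\begin{equation}\label{res3}
\inf_{t\in\mathbb{R}}\av{\cP(\rho_X)}_t\geq\exp\left(-\av{H_N}/N\right)-\eta .
\end{equation}
The right side is positive precisely when the energy per particle is below $\ell$, the energy of an isolated particle at rest.

\subsection{Macroscopic tunneling}\label{s:tun}

A macroscopic change of shape can be detected by the quantity
\[
\cB(X)=\inf_y\,\sup_f\left|\frac1N\sum_jf(x_j)-\int f\,G_y^2\right|,
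\]
where $f$ runs over the 1-Lipschitz functions with $|f|\leq1$. It stays away from zero for a dispersed cloud, a collapsed one, or a droplet split into distant macroscopic fragments. From the definition,
\[
\cB\leq2,\qquad|\nabla_X\cB|^2\leq1/N,\qquad\cB\leq\eps+2\dd(\rho_X).
\]

Let $\Psi$ be a normalized vector in the spectral subspace $H_N\leq E\equiv N(e_*+\delta)$, $\delta\geq0$. By Eq.~(\ref{gs}), this subspace is nontrivial for $\delta>2\eps^2$. Equation (\ref{U2}) implies
\[
H_N-E\geq N(c_1\cB^2-\omega),\qquad\omega=\delta+C(\sqrt{\bar\eta}+\eps^2),
\]
with an absolute constant $c_1>0$. Let $\chi$ be the indicator of the region $\cB^2<4\omega/c_1$, and define
\[
A=H_N-E+2N\omega\chi,\qquad
\Phi=\tfrac12\sqrt{c_1}\,N\left(\cB^2-4\omega/c_1\right)_+ .
\]
The function $\Phi$ is bounded and Lipschitz, with $|\nabla\Phi|^2\leq c_1N\cB^2$. Hence $A-\frac12|\nabla\Phi|^2\geq N\omega$. For $\psi_s=e^{-sA}\psi$, an integration by parts gives
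\[
\frac{d}{ds}\|e^\Phi\psi_s\|^2
=-2\av{e^\Phi\psi_s,(A-\tfrac12|\nabla\Phi|^2)e^\Phi\psi_s}
\leq-2N\omega\|e^\Phi\psi_s\|^2 ,
\]
so that $\|e^\Phi e^{-sA}\psi\|\leq e^{-sN\omega}\|e^\Phi\psi\|$.

The spectral condition ensures that $\|e^{s(H_N-E)}\Psi\|\leq1$ for $s\geq0$. Thus $e^{-sA}e^{s(H_N-E)}\Psi$ vanishes as $s\to\infty$, and integrating its derivative gives
\[
\Psi=2N\omega\int_0^\infty e^{-sA}\,\chi\,e^{s(H_N-E)}\Psi\,ds .
\]
Since $e^\Phi\chi=\chi$, we conclude that $\|e^\Phi\Psi\|\leq2$. The spectral subspace is invariant under the time evolution, so Markov's inequality yields, for every $r>0$,
\begin{equation}\label{res4}
\sup_{t\in\mathbb{R}}\mathrm{Prob}_t(\cB\geq r)\leq
4\exp\left\{-N\left[c\,r^2-C(\delta+\sqrt{\bar\eta}+\eps^2)\right]\right\}.
\end{equation}
By linearity, this also holds for mixed states supported in the same subspace. The bound does not deteriorate with time, so there is no slow leakage of probability out of the droplet.

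\subsection{Binding and evaporation}\label{s:bind}

Let us now fix $D$ and $0<\beta<1/D$, and put $\eps=N^{-\beta}$ with $N\to\infty$. Constants may depend on $D$ and $\beta$ in this subsection.

Denote by $\mathsf H_M$ the Hamiltonian of a cluster of $M\leq N$ particles. It is obtained from Eq.~(\ref{H}) by keeping $M$ terms in both sums, with the factors $N$ and $1/N$ unchanged. Let $\cE(M)$ be the bottom of its spectrum. Rescaling the density shows that
\begin{equation}\label{scal}
\mathsf H_M=H_M-M\ln(M/N),\qquad\cE(1)=\ell,\qquad\cE(N)=E_N,
\end{equation}
where $H_M$ has the same $\eps$ as $H_N$.

The value of $\rho_X(x)/\eta$ is the number $m$ of balls covering $x$. Expanding $m\ln m$ in the binomial coefficients $\binom mr$ turns the interaction into a constant plus $r$-body potentials, $2\leq r\leq N$. Each is proportional to the volume of an intersection of $r$ balls, so it is bounded and compactly supported in the relative coordinates. The Hunziker-van Winter-Zhislin theorem \cite{hs} therefore applies: after removal of the center of mass, the essential spectrum begins at
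\[
\Sigma_N=\min_{1\leq k\leq N/2}\left[\cE(k)+\cE(N-k)\right].
\]
Bose symmetry does not affect these energies, since the bottom of each spectrum is approached by nonnegative symmetric functions.

We first compute the energy of adding one particle. With $F(s)=s\ln s$, convexity and superadditivity give
\begin{equation}\label{incr}
\max\{1+\ln\rho,\ \ln\eta\}\leq\frac{F(\rho+\eta)-F(\rho)}{\eta}\leq1+\ln(\rho+\eta).
\end{equation}
The upper bound, together with Eqs.~(\ref{red1}) and (\ref{B}), implies
\begin{equation}\label{mulow}
\cE(N)-\cE(N-1)\geq e_*-1-o(1).
\end{equation}

For the opposite inequality, let $N/2\leq M<N$. Choose a real normalized $\Psi(X)$, $X=(x_1,\dots,x_M)$, with $\av{\mathsf H_M}\leq\cE(M)+1/N$. Let $n=M^{-1}\sum_jK(\cdot-x_j)$, $z=y(n)$ and $\tau=\eps+\dd(n)$. By Eqs.~(\ref{U2}) and (\ref{gs}) for $H_M$, the average $\av\tau$ decays as a power of $N$, uniformly in $M$. We place the extra particle in an orbital that follows the droplet:
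\[
\phi_X=\frac Q{\|Q\|},\qquad Q(x)=\frac1M\sum_{j=1}^MG^2(x-x_j).
\]
In the trial state $\Psi(X)\phi_X(x)$, the kinetic cross terms vanish because $\|\phi_X\|=1$. Using the lower bound in Eq.~(\ref{incr}) with $\rho=Mn/N$, we get
\begin{equation}\label{trial}
\cE(M+1)-\cE(M)\leq\frac1N-1-\ln\frac MN+
\left\langle\tfrac12\|\nabla_X\phi_X\|^2+T(\phi_X)+\int(K*\phi_X^2)\,w\right\rangle,
\end{equation}
where $w=\min\{-\ln n,\ \ell+1\}$. Note that $|w|\leq C\ln N$.

Both kinetic terms are bounded for every $X$. Indeed,
\[
\|\nabla_X\phi_X\|^2\leq\frac{\|\nabla G^2\|^2}{M\|Q\|^2},\qquad\|Q\|^2\geq\frac{\|G^2\|^2}{M}.
\]
Also, $f=G^2*G^2$ is proportional to $e^{-|x|^2}$ and obeys $-\Delta f\leq2Df$. Since $\|Q\|^2$ and $\|\nabla Q\|^2$ are the averages of $f(x_i-x_j)$ and $-\Delta f(x_i-x_j)$ over all $i,j$, we have $T(\phi_X)\leq D$.

Next, $\|n-G_z^2\|_{L^1}\leq2\dd(n)$ shows that $Q$ lies within $C\tau$, in the $H^1$ norm, of $G^2*G_z^2$. The latter is a fixed multiple of $G_z$. For small $\tau$, this gives $\|\phi_X-G_z\|_{H^1}\leq C\tau$ and $\|\nabla_X\phi_X\|^2\leq C/N$. Combined with the uniform bounds, it gives for every $X$
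\[
\tfrac12\|\nabla_X\phi_X\|^2+T(\phi_X)\leq\tfrac D2+C(\tau+1/N),\qquad
\|K*\phi_X^2-G_z^2\|_{L^1}\leq C\tau .
\]

It remains to estimate $\int G_z^2w$. We use the elementary inequality
\begin{equation}\label{elem}
\min\{s,L\}\leq(2+L)(1-e^{-s/2})\qquad(s,L\geq0),
\end{equation}
which follows from $1+s/2\leq e^{s/2}$. As $G_z\leq1$, it implies $w+\ln G_z^2\leq(\ell+3)(1-\sqrt n/G_z)_+$. Therefore
\[
\int G_z^2\,w\leq e_*-D/2+(\ell+3)\,\dd(n).
\]
All errors in Eq.~(\ref{trial}) are thus $O(\av\tau\ln N+1/N)$. Uniformly in $N/2\leq M<N$,
\begin{equation}\label{muup}
\cE(M+1)-\cE(M)\leq e_*-1-\ln(M/N)+o(1).
\end{equation}

We can now compare the break-up energies $g(k)=\cE(k)+\cE(N-k)-\cE(N)$. Equations (\ref{mulow}) and (\ref{muup}) give $g(1)=\ell-e_*+1+o(1)$. Equations (\ref{U1}) and (\ref{scal}) give $\cE(k)\geq-k\ln(k/N+\eta)$, so that, by Eq.~(\ref{muup}),
\[
g(k)\geq k\left[-\ln(k/N+\eta)-C_1\right]
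\]
with a constant $C_1>0$. Fix $\theta>0$ with $-\ln(2\theta)\geq C_1+1$. For large $N$, the right side increases with $k$ up to $k=\theta N$. Hence $g(k)\geq2\ell-O(1)$ for $2\leq k\leq\theta N$. For $\theta N\leq k\leq N/2$, Eqs.~(\ref{gs}) and (\ref{scal}) give $g(k)\geq k\ln(N/k)-o(N)$, which is of order $N$. Since $\ell\to\infty$ and $\ell=O(\ln N)$, the minimum is at $k=1$, and
\begin{equation}\label{res5}
\Sigma_N-E_N=\ln\frac{N|B_\eps|}{N_c}+1+o(1).
\end{equation}

To summarize, for large $N$ the ground-state energy lies below the continuum of the internal motion. It is therefore an isolated eigenvalue, whose eigenfunction is positive, unique and symmetric by the Perron-Frobenius theorem. The cheapest way to break the droplet is to remove one particle, and the cost of doing so diverges with $N$.

\section{Many-body logarithmic BEC: Collective motion}\label{s:dyn}

Let us verify that $H_N$ does describe the condensate of Ref.~\cite{zlo}. Let $\varphi_t$ solve Eq.~(\ref{logse}), with $\varphi_0\in H^1$, $x\varphi_0\in L^2$ and $\|\varphi_0\|=1$. The solution is global and bounded in $H^1$ \cite{ch}, and consequently $\|x\varphi_t\|$ grows at most linearly. Let $\Psi=e^{-itH_N}\Psi_0$ be symmetric and normalized. Put $p=|\varphi_t\rangle\langle\varphi_t|$, acting on $x_1$, and $q=1-p$. Following Ref.~\cite{pickl}, we study the depletion $\alpha(t)=\|q\Psi\|^2$. Below, $\eps\leq1/2$, $Z=(x_2,\dots,x_N)$ and $\sigma=K*|\varphi_t|^2$. Constants $C$ may depend on $D$, and $C_\varphi$ also on $\varphi_0$.

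\subsection{Density fluctuations}

We need the estimate
\begin{equation}\label{hell}
\mathcal H\equiv\av{\|\sqrt{\rho_X}-\sqrt\sigma\|^2}\leq20\,\alpha+8\int\min(\sigma,\eta).
\end{equation}
To prove it, fix $x$ and write $\rho=\rho_X(x)$, $\sigma=\sigma(x)$, $f=K(x-x_1)$, and
\[
a=\av{q\Psi,(f+\sigma)q\Psi},\qquad
S=\left\langle\frac{(\rho-\sigma)^2}{\rho+\sigma}\right\rangle\geq\av{(\sqrt\rho-\sqrt\sigma)^2}.
\]
By symmetry, $f$ can be replaced by $\rho$ in any average where it multiplies a function of $\rho$. If $\sigma\leq\eta$, then $S\leq\av f+\sigma\leq3\sigma+2a$.

Otherwise, let $g=(\rho-\sigma)/(\rho+\sigma)$, and let $g'$ be the same expression with $\rho_Z(x)$ in place of $\rho$. Then $0\leq g-g'\leq\min\{2,\,2\eta/(\rho+\sigma)\}$, and
\[
S=\av{g(f-\sigma)}=\av{g^2(f+\sigma)},\qquad\av{(g-g')(f+\sigma)}\leq2\eta .
\]
Since $g'$ does not depend on $x_1$, we have $p\,g'(f-\sigma)\,p=0$. It follows that
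\[
\av{g'(f-\sigma)}=2\,\mathrm{Re}\av{q\Psi,g'(f-\sigma)\Psi}-\av{q\Psi,g'(f-\sigma)q\Psi}
\leq2\sqrt a\,(\sqrt S+2\sqrt\eta)+a .
\]
Thus $S\leq2\eta+a+2\sqrt{aS}+4\sqrt{a\eta}$, which implies $S\leq8\eta+10a$. Integrating over $x$ and using $\int a\,dx=2\alpha$, we obtain Eq.~(\ref{hell}).

\subsection{Mean-field limit}

Set $\nu=1/(D+2)$. The Sobolev and H\"older inequalities give
\begin{equation}\label{mom}
\int|\varphi_t|^{2+2\nu}\leq C_\varphi,\qquad
\int\sigma^{1-\nu}+\int|\varphi_t|^{2-2\nu}\leq C_\varphi(1+|t|)^2 .
\end{equation}
In particular, $\varphi_t\ln|\varphi_t|^2$ is locally bounded in $L^2$. In the interaction picture, which leaves $\alpha$ unchanged, both $\varphi_t$ and $\Psi$ are then locally Lipschitz in time. Terms independent of $x_1$ commute with $p$, so for almost every $t$
\[
|\dot\alpha|=2\left|\int(U_1+U_2)\,\mathrm{Im}(\Psi^*p\Psi)\,dX\right|,
\]
where
\[
U_1=[K*(\ln\sigma-\Lambda)](x_1),\qquad
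U_2=[\ln|\varphi_t|^2-K*\ln\sigma](x_1),\qquad
\Lambda=\int_0^1\ln(\rho_Z+s\eta)\,ds .
\]
On the ball around $x_1$, one has $\rho_X=\rho_Z+\eta$ and $\ln\rho_X-\eta/\rho_X\leq\Lambda\leq\ln\rho_X$.

The singularity of the logarithm is handled by a many-body form of the Cazenave-Haraux argument \cite{ch}. Pointwise, $|\mathrm{Im}(\Psi^*p\Psi)|\leq|q\Psi|\min(|\Psi|,|p\Psi|)$, so we may weigh the two signs of $U_1$ differently:
\begin{equation}\label{gron}
|\dot\alpha|\leq2\sqrt\alpha\left[\|(U_1)_+\Psi\|+\|(U_1)_-\,p\Psi\|+\|U_2\varphi_t\|\right].
\end{equation}
We use $a\ln_+^2(b/a)\leq4(\sqrt b-\sqrt a)_+^2$ for the first two terms. By Jensen's inequality and symmetry,
\[
\|(U_1)_+\Psi\|^2\leq\left\langle\int_{\rho_X>0}\rho_X\left(\ln_+\frac\sigma{\rho_X}+\frac\eta{\rho_X}\right)^2\right\rangle
\leq8\mathcal H+2\left\langle\int\min(\rho_X,\eta)\right\rangle
\leq12\mathcal H+4\int\min(\sigma,\eta).
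\]
For the second term, $|p\Psi|^2\leq|\varphi_t(x_1)|^2\int|\Psi|^2dx_1$ and $\rho_Z\leq\rho_X$ give
\[
\|(U_1)_-\,p\Psi\|^2\leq\left\langle\int\sigma\ln_+^2\frac{\rho_Z+\eta}\sigma\right\rangle
\leq8\mathcal H+2\int\sigma\ln^2(1+\eta/\sigma).
\]
Both remainders are at most $C\eta^\nu\int\sigma^{1-\nu}$.

For the last term, put $r=|\varphi_t(y)|^2/\sigma(x)$, and denote by $\mathbb E$ the average with the weight $K(x-y)|\varphi_t(y)|^2dx\,dy$. Then $\|U_2\varphi_t\|^2\leq\mathbb E\ln^2r$. Equation (\ref{elem}) for $1\leq r\leq e^L$, and direct bounds for the other values of $r$, give
\[
\ln^2r\leq(2+L)^2(1-r^{-1/2})^2+Ce^{-\nu L/4}\,r^{\nu/2}.
\]
Here $\mathbb E(1-r^{-1/2})^2$ equals twice the integral of $\sigma-\sqrt\sigma\,K*|\varphi_t|$. This integrand is at most the local variance $\sigma-(K*|\varphi_t|)^2$, whose integral is at most $\eps^2\|\nabla\varphi_t\|^2$. Also, $\mathbb E\,r^{\nu/2}\leq C_\varphi(1+|t|)$ by the Cauchy-Schwarz inequality and Eq.~(\ref{mom}). The choice $L=(8/\nu)\ln(1/\eps)$ yields $\|U_2\varphi_t\|^2\leq C_\varphi(1+|t|)\,\eps^2\ln^2\eps$.

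Inserting these bounds and Eq.~(\ref{hell}) into Eq.~(\ref{gron}), we obtain by Gr\"onwall's lemma
\begin{equation}\label{res6}
\sqrt{\alpha(t)}\leq e^{C|t|}\left[\sqrt{\alpha(0)}+C_\varphi\left(\eta^{\nu/2}+\eps\ln\frac1\eps\right)\right].
\end{equation}
For $\eps=N^{-\beta}$ with $0<\beta<1/D$, an initially condensed state therefore follows the LogSE. Gaussian wave packets solve that equation exactly, with a width obeying $\ddot\xi=\xi^{-3}-2/\xi$ \cite{bbm,fer}. The collective oscillations of Ref.~\cite{zlo} are thus the large-$N$ motion of the model.

The exponent $1/D$ cannot be increased. To see this, let $\varphi_t$ instead solve the free equation, with Schwartz data. Since $0\leq F(a+b)-F(a)-F(b)\leq2\sqrt{ab}$, the potential $U$ felt by the first particle satisfies, after subtracting the constant $\ell$,
\[
U^2\leq4N\int_{|x-x_1|<\eps}\rho_Z\,dx .
\]
Hence $\|Up\Psi\|^2\leq4\|\varphi_t\|_\infty^2/\eta$, and $|\dot\alpha|\leq2\sqrt\alpha\,\|Up\Psi\|$ gives
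\[
\sqrt{\alpha(t)}\leq\sqrt{\alpha(0)}+C_\varphi|t|\,\eta^{-1/2}.
\]
For $\beta>1/D$ one has $\eta\to\infty$. The condensate then moves freely, and an initial Gausson disperses.

\section{Many-body BEC with few-body interactions}\label{s:poly}

For comparison, let us replace $-\rho\ln\rho$ in Eq.~(\ref{H}) by a polynomial $V(\rho)$ with $V(0)=V'(0)=0$ and a positive leading coefficient. The cubic-quintic model with three-body repulsion is an example. The number $\mu=-\min_{s\geq0}V'(s)$ is then finite.

An isolated particle now has the energy $\cE(1)=V(\eta)/\eta=O(\eta)$. Adding a particle to any configuration lowers the interaction energy by at most $\mu$, so $\cE(M+1)\geq\cE(M)-\mu$. Consequently,
\begin{equation}
\Sigma_N-E_N\leq\mu+O(\eta),\qquad\frac{N\cE(1)-E_N}N\leq\mu+O(\eta).
\end{equation}
The cost per particle of both evaporation and complete dissolution remains bounded as $N\to\infty$. In the logarithmic model, both costs equal $\ln(N\eps^D)+O(1)$, by Eqs.~(\ref{res5}) and (\ref{gs}).

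Furthermore, take a symmetrized product of $N$ broad wave packets with distant supports. It has $\cP(\rho_X)=O(1/N)$, while its energy per particle is arbitrarily close to $V(\eta)/\eta$. No bound like Eq.~(\ref{res3}), uniform in $N$, can therefore hold for a polynomial model at any positive energy per particle. This shows that energy conservation does not protect such states against delocalization. It does not by itself determine their lifetime.

\section{Conclusion}\label{s:con}

The stability of the trapless logarithmic condensate, previously established for the classical field and argued for one quantized collective coordinate, has been proved for a full many-body Hamiltonian in every dimension. Low-energy states keep both their Gaussian shape and their coherence for all times. Macroscopic tunneling is exponentially improbable, and the droplet is bound by an energy that grows logarithmically with $N\eps^D$.

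The many-body treatment also refines the variational picture. The effective potential of Ref.~\cite{zlo} grows without bound as the droplet widens. For the Hamiltonian (\ref{H}), this growth stops at the energy $\ell$ per particle, where the particles become isolated. Confinement at all energies is recovered in the limit $N\eps^D\to\infty$.

These results refer to the regularization (\ref{H}), and we do not claim that a particular atomic liquid realizes it. The absolute constants depend on $c_0$ and have not been optimized, nor has the error term $\sqrt{\bar\eta}$. The borderline scaling $\beta=1/D$ and the many-body lifetime of polynomial droplets are not treated here.

\begin{thebibliography}{99}
\bibitem{ros} G. Rosen, Phys. Rev. \textbf{183}, 1186 (1969).
\bibitem{bbm} I. Bialynicki-Birula and J. Mycielski, Ann. Phys. (N.Y.) \textbf{100}, 62 (1976).
\bibitem{az} A. V. Avdeenkov and K. G. Zloshchastiev, J. Phys. B \textbf{44}, 195303 (2011).
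\bibitem{zlo} K. G. Zloshchastiev, Z. Naturforsch. A \textbf{72}, 677 (2017).
\bibitem{stoof} H. T. C. Stoof, J. Stat. Phys. \textbf{87}, 1353 (1997).
\bibitem{caz} T. Cazenave, Nonlinear Anal. \textbf{7}, 1127 (1983).
\bibitem{cl} T. Cazenave and P.-L. Lions, Commun. Math. Phys. \textbf{85}, 549 (1982).
\bibitem{ard} A. H. Ardila, Electron. J. Differ. Equ. \textbf{2016}, No.~335 (2016).
\bibitem{fer} G. Ferriere, \emph{The focusing logarithmic Schr\"odinger equation: analysis of breathers and nonlinear superposition}, arXiv:1910.09436.
\bibitem{deffl} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, and M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. (2025), arXiv:2209.08651.
\bibitem{ds} S. Dovetta and E. Serra, \emph{Existence of optimizers for the sharp stability constant in the logarithmic Sobolev inequality}, arXiv:2606.23225.
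\bibitem{lnr} M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. \textbf{254}, 570 (2014).
\bibitem{bs} M. Brooks and R. Seiringer, \emph{Validity of Bogoliubov's approximation for translation-invariant Bose gases}, arXiv:2111.13864.
\bibitem{oel} K. Oelschl\"ager, Z. Wahrsch. Verw. Gebiete \textbf{69}, 279 (1985).
\bibitem{ccp} J. A. Carrillo, K. Craig, and F. S. Patacchini, Calc. Var. Partial Differ. Equ. \textbf{58}, 53 (2019).
\bibitem{ll} J.-M. L\'evy-Leblond, J. Math. Phys. \textbf{10}, 806 (1969).
\bibitem{ly} E. H. Lieb and H.-T. Yau, Commun. Math. Phys. \textbf{112}, 147 (1987).
\bibitem{fed} P. Federbush, J. Math. Phys. \textbf{10}, 50 (1969).
\bibitem{cfl} E. A. Carlen, R. L. Frank, and E. H. Lieb, Geom. Funct. Anal. \textbf{24}, 63 (2014).
\bibitem{agm} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
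\bibitem{dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory} (Cambridge University Press, 1989).
\bibitem{pickl} P. Pickl, Lett. Math. Phys. \textbf{97}, 151 (2011).
\bibitem{hs} W. Hunziker and I. M. Sigal, J. Math. Phys. \textbf{41}, 3448 (2000).
\bibitem{ch} T. Cazenave and A. Haraux, Ann. Fac. Sci. Toulouse Math. \textbf{2}, 21 (1980).
\end{thebibliography}

\end{document}
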